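\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Three-strand rigidity of minimal categorifications via vacuum vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\NH}{\mathsf{NH}}
\newcommand{\wNC}{\widehat{\mathsf{NC}}}
\newcommand{\wONC}{\widehat{\mathsf{ONC}}}
\newcommand{\SPol}{\mathsf{SPol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcNC}{\mathcal{NC}}
\newcommand{\slt}{\mathsf{sl}_2}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pd}{\partial}
\newcommand{\ux}{\underline{x}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\begin{abstract}
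Khovanov, Martinez and Zhou found generators and relations for a minimal
categorification of the divided powers ring, and deduced that it is determined
by its structure on three strands. We give short proofs of both results, over
any field, from one lemma on lowest weight vectors. The proof of rigidity uses
neither the presentation nor the explicit mixed relations. The presentation in
the odd case is obtained in the same way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Why should three strands be enough to determine a categorification of divided
powers? The categorifications in question are monoidal categories with a
generating object $X$ such that
\[
\End(X^{\otimes n})\cong\Mat_{n!}(\kk),
\]
where $\kk$ is a field. Khovanov, Martinez and Zhou~\cite{KMZ} call them
\emph{minimal}. Their basic example is built from the \emph{double nilCoxeter
algebras} $\wNC_n$, generated inside the nilHecke algebras $\NH_n$ by the
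divided differences $\pd_i$ and the operators $\pd_i^-=-x_i\pd_ix_{i+1}$. The
same matrix subalgebras, described differently, occur in
\cite{KLMS12,KQ15,EQ23}.

The main classification result of~\cite{KMZ} is the three-strand rigidity
theorem \cite[Theorem~3.7]{KMZ}: a graded minimal categorification which agrees
on three strands with this example, or with one of its twists $\mcNC'_\nu$,
agrees with it on any number of strands. It is deduced there from a
presentation of $\wNC_n$ \cite[Proposition~2.16]{KMZ}, whose proof has four
parts. The operators $\pd_i^-$ are conjugated to the $\pd_i$ by an involution
of the ring of Laurent polynomials. Mixed relations are verified by expansion
in $\NH_3$. An induction with two bases of Schubert polynomials shows that
$\wNC_n$ is a matrix algebra. Finally, a nested lexicographic induction shows
that the relations put every word in normal order. This last step is delicate,
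since one relation replaces a word of length two by words of length up to six.

\vspace{0.07in}

We replace this route by two observations, made in Section~\ref{sec_double}.
First, the fact that $\pd^-_{w_0}\pd_{w_0}\neq0$, for the longest permutation
$w_0$, already forces the products $\pd_v^-\pd_w$ to be a basis of a matrix
algebra (Proposition~\ref{prop_basis}). Mixed relations therefore exist, and
there is no need to compute them. Second, in any module where these relations
hold, a nonzero vector killed by the lowering operators generates a copy of the
simple $\wNC_n$-module (Lemma~\ref{lem_vacuum}). This is one induction on the
degree of a vector, in which the length of the relations plays no role. No
Laurent polynomials, Schubert polynomials or reordering of words are needed.

Rigidity follows in Section~\ref{sec_unique} by comparing dimensions. Its proof
depends only on Sections~\ref{subsec_module} and~\ref{subsec_vacuum}. The
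presentation is a second consequence of the same lemma, see
Section~\ref{subsec_presentation}. We also reprove the other uniqueness theorem,
\cite[Theorem~3.10]{KMZ}, without using the Elias--Qi description~\cite{EQ23}
of the $\slt$-finite part of $\NH_n$. Section~\ref{sec_odd} treats the odd
algebra.

\vspace{0.07in}

The definitions, the theorems and the formulas for the relations are
from~\cite{KMZ}. So are the routine first and last steps of the proof of
rigidity, which transport local relations and compare tensor products. No
result of that paper is assumed. The two ideas we apply are familiar in other
settings. Proposition~\ref{prop_basis} exploits the Frobenius property of the
nilCoxeter algebra~\cite{Kho01}, and gives a triangular decomposition in the
sense of~\cite{BT18}. Lemma~\ref{lem_vacuum} adapts the standard proof of
uniqueness of a Fock representation, see~\cite{JSW95} for Wick algebras
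and~\cite{SY15} for Heisenberg doubles. The element $e$ in the proof of
Theorem~\ref{thm_presentation} plays the part of the extremal projector of a
$q$-boson algebra~\cite{Nak04,Mas09}.

\section{The double nilCoxeter algebra and its presentation}\label{sec_double}

\subsection{The module \texorpdfstring{$V_n$}{Vn}}\label{subsec_module}

\quad

\noindent{\it Standard facts.}
Grade $R_n=\kk[x_1,\dots,x_n]$ by $\deg x_i=2$. Put
\[
\ux_n=x_1^{n-1}x_2^{n-2}\cdots x_{n-1},
\]
and let $V_n\subset R_n$ be the span of the $n!$ monomials dividing $\ux_n$. We
use the following classical facts, see \cite[Section~3]{Lau10} or
\cite[Chapter~2]{Man01}. The space $V_n$ generates $R_n$ as a module over the
ring $\Sym_n$ of symmetric polynomials. The divided differences
$\pd_if=(f-s_if)/(x_i-x_{i+1})$ are $\Sym_n$-linear, and satisfy
$x_i\pd_i-\pd_ix_{i+1}=1$ and the \emph{nilCoxeter relations}
\begin{equation}\label{eq_nilcox}
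\pd_i^2=0,\qquad \pd_i\pd_{i+1}\pd_i=\pd_{i+1}\pd_i\pd_{i+1},\qquad
\pd_i\pd_j=\pd_j\pd_i\quad(|i-j|>1).
\end{equation}
For any family of elements satisfying \eqref{eq_nilcox}, the product $\pd_w$
along a reduced word for $w\in S_n$ depends only on $w$, and
\begin{equation}\label{eq_mult}
\pd_v\pd_w=\begin{cases}\pd_{vw}&\text{if }\ell(vw)=\ell(v)+\ell(w),\\
0&\text{otherwise.}\end{cases}
\end{equation}

\vspace{0.07in}

\noindent{\it The raising operators.}
Define operators of degree $2$ on $R_n$ by
\begin{equation}\label{eq_minus}
\pd_i^-:=-x_i\pd_ix_{i+1}=x_i-x_i^2\pd_i=-x_{i+1}-\pd_ix_{i+1}^2,
\end{equation}
and let $\wNC_n\subset\End_\kk(R_n)$ be the algebra generated by
$\pd_i,\pd_i^-$ for $1\le i<n$. Both $\pd_i$ and $\pd_i^-$ commute with
$x_ix_{i+1}$ and with $x_j$ for $j\ne i,i+1$, and
\begin{equation}\label{eq_values}
\pd_i(x_i)=1,\qquad \pd_i^-(1)=x_i,\qquad \pd_i^-(x_i)=0.
\end{equation}
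Each generator acts on two variables only. Hence generators whose indices
differ by more than one commute, and an identity in $\wNC_3$ remains true on
any three consecutive strands of $\wNC_n$.

\begin{lem}\label{lem_faithful}
The algebra $\wNC_n$ preserves $V_n$ and acts faithfully on it.
\end{lem}

\begin{proof}
If $g$ has degree at most $n-i$ in each of $x_i,x_{i+1}$, then $\pd_ig$ has
degree at most $n-i-1$ in each. For $f\in V_n$ this applies to $g=f$ and to
$g=x_{i+1}f$, so $\pd_if$ and $-x_i\pd_i(x_{i+1}f)$ lie in $V_n$. An element of
$\wNC_n$ which kills $V_n$ kills $R_n$, since it is $\Sym_n$-linear.
\end{proof}

\begin{lem}\label{lem_extreme}
The operators $\pd_i^-$ satisfy the nilCoxeter relations, and
\[
\pd_{w_0}(\ux_n)=1,\qquad \pd^-_{w_0}(1)=\ux_n.
\]
\end{lem}

\begin{proof}
We have $(\pd_i^-)^2=x_i\pd_i(x_{i+1}x_i)\pd_ix_{i+1}=0$. The braid relation
can be tested on $V_3$. Its two sides have degree $6$, the top degree of $V_3$,
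so only the vector $1$ needs to be checked:
\begin{equation}\label{eq_chains}
1\xrightarrow{\pd_1^-}x_1\xrightarrow{\pd_2^-}x_1x_2\xrightarrow{\pd_1^-}\ux_3,
\qquad
1\xrightarrow{\pd_2^-}x_2\xrightarrow{\pd_1^-}x_1x_2+x_1^2
\xrightarrow{\pd_2^-}\ux_3.
\end{equation}
If $x_i$ and $x_{i+1}$ have equal exponents in a monomial $g$, then
$\pd_i(x_ig)=g$ and $\pd_i^-(g)=x_ig$ by \eqref{eq_values}. Thus
$\pd_{n-1}\cdots\pd_1$ takes $\ux_n$ to $\ux_{n-1}$, and
$\pd_1^-\cdots\pd_{n-1}^-$ takes it back. The two formulas follow by induction
on $n$.
\end{proof}

\begin{prop}\label{prop_basis}
Restriction to $V_n$ is an isomorphism $\wNC_n\cong\End_\kk(V_n)$. The elements
$\pd_v^-\pd_w$, for $v,w\in S_n$, are a basis of this algebra, and the vectors
$\pd_v^-(1)$ are a basis of $V_n$.
\end{prop}

\begin{proof}
Suppose that $\sum a_{y,z}\pd_y^-\pd_z=0$ is a nontrivial relation, and choose
$a_{v,w}\ne0$ with $\ell(v)+\ell(w)$ minimal. Multiply by $\pd^-_{w_0v^{-1}}$
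on the left and by $\pd_{w^{-1}w_0}$ on the right. By \eqref{eq_mult}, a term
survives only if $y$ is equal to or shorter than $v$, and $z$ is equal to or
shorter than $w$. By minimality we are left with
$a_{v,w}\pd^-_{w_0}\pd_{w_0}=0$. This is false, because $\pd^-_{w_0}\pd_{w_0}$
fixes $\ux_n$.

So these $(n!)^2$ elements are independent, and by Lemma~\ref{lem_faithful}
they restrict to a basis of $\End_\kk(V_n)$. Applying them to $1$ shows that
the $n!$ vectors $\pd_v^-(1)$ span $V_n$.
\end{proof}

\subsection{Vacuum vectors}\label{subsec_vacuum}

By Proposition~\ref{prop_basis} there are unique scalars $c^{ij}_{v,w}$ with
\begin{equation}\label{eq_mixed}
\pd_i\pd_j^-=\sum_{v,w\in S_n}c^{ij}_{v,w}\,\pd_v^-\pd_w .
\end{equation}
We call these the \emph{mixed relations}. By uniqueness, the relation with
$|i-j|>1$ is $\pd_i\pd_j^-=\pd_j^-\pd_i$, and the others come from $\wNC_2$ and
$\wNC_3$ by shifting indices.

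Let $D_n$ be the algebra with generators $d_i,u_i$, $1\le i<n$, subject to the
nilCoxeter relations on the $d_i$, the nilCoxeter relations on the $u_i$, and
\[
d_iu_j=\sum_{v,w}c^{ij}_{v,w}\,u_vd_w .
\]
It maps onto $\wNC_n$ by $d_i\mapsto\pd_i$, $u_i\mapsto\pd_i^-$, which makes
$V_n$ a simple $D_n$-module. A \emph{vacuum vector} of a $D_n$-module is a
vector killed by all the $d_i$. Every nonzero module has a nonzero vacuum
vector, since all products of more than $\ell(w_0)$ of the $d_i$ vanish.

\begin{lem}\label{lem_vacuum}
For every vacuum vector $m$ of a $D_n$-module $M$, there is a homomorphism of
$D_n$-modules $\phi:V_n\lra M$ with $\phi(1)=m$.
\end{lem}

\begin{proof}
Define $\phi$ on a basis by $\phi(\pd_v^-(1))=u_vm$. Then
$\phi\,\pd_j^-=u_j\phi$ by \eqref{eq_mult}. We show that
$\phi(\pd_if)=d_i\phi(f)$ for all $i$, by induction on $\deg f$. For $f=1$ both
sides vanish. Any other basis vector is $f=\pd_j^-g$ with $\deg g<\deg f$. Since
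divided differences lower the degree, the induction hypothesis gives
$\phi(\pd_wg)=d_w\phi(g)$ for every $w$. Therefore
\[
\phi(\pd_if)=\sum c^{ij}_{v,w}\,\phi(\pd_v^-\pd_wg)
=\sum c^{ij}_{v,w}\,u_vd_w\,\phi(g)=d_iu_j\,\phi(g)=d_i\phi(f).\qedhere
\]
\end{proof}

\subsection{Generators and relations}\label{subsec_presentation}

The next theorem is \cite[Proposition~2.16]{KMZ}. It is not used in
Section~\ref{sec_unique}.

\begin{thm}\label{thm_presentation}
The algebra $\wNC_n$ is presented by the nilCoxeter relations on each of the
families $\pd_i$ and $\pd_i^-$, together with
\begin{align}
\pd_i\pd_j^-&=\pd_j^-\pd_i\qquad(|i-j|>1),\label{eq_far}\\
\pd_i\pd_i^-&=1-\pd_i^-\pd_i,\label{eq_same}\\
\pd_i\pd_{i+1}^-&=(\pd_i^-+\pd_{i+1}^-)\pd_{i+1}+\pd_i^-\pd_i-1,
\label{eq_short}\\
\pd_{i+1}\pd_i^-&=\pd_i^-\pd_{i+1}+[\pd_i^-,\pd_{i+1}^-]\,[\pd_i,\pd_{i+1}]
+2\,\pd_i^-\pd_{i+1}^-\pd_i^-\,\pd_i\pd_{i+1}\pd_i.\label{eq_long}
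\end{align}
\end{thm}

\begin{proof}
We first show that the kernel $K$ of $D_n\to\wNC_n$ is zero. Put
$e=d_{w_0}u_{w_0}$. By Lemmas~\ref{lem_extreme} and~\ref{lem_vacuum}, $e$ fixes
every vacuum vector of every module. It also annihilates the module
$D_n/D_neD_n$, which must therefore be zero. On the other hand, $e$ is itself a
vacuum vector of the regular module. So $D_ne$ is a quotient of $V_n$, and is
killed by $K$. Hence $K=KD_neD_n=0$.

It remains to verify \eqref{eq_far}--\eqref{eq_long} in $\wNC_n$. They have the
form \eqref{eq_mixed}, so they will then be the mixed relations. We know
\eqref{eq_far}. By \eqref{eq_minus}, $\pd_i^-\pd_i=x_i\pd_i$ and
$\pd_i\pd_i^-=-\pd_ix_{i+1}$, which gives \eqref{eq_same}. Again by
\eqref{eq_minus},
\[
t:=\pd_i^-+\pd_{i+1}^-=-\pd_ix_{i+1}^2-x_{i+1}^2\pd_{i+1}.
\]
Thus $\pd_it=t\pd_{i+1}$, which together with \eqref{eq_same} is
\eqref{eq_short}.

For \eqref{eq_long} take $n=3$, and put $p=[\pd_1,\pd_2]$ and
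$p^-=[\pd_1^-,\pd_2^-]$. From $\pd_1^-=x_1-x_1^2\pd_1$ we get
$[\pd_2,\pd_1^-]=x_1^2p$. By Lemma~\ref{lem_faithful}, we need
\[
(x_1^2-p^-)\,p(f)=2\,\pd^-_{w_0}\pd_{w_0}(f)
\]
for the monomials $f\in V_3$. We read off from \eqref{eq_chains} that
$p^-(1)=x_1^2$ and $p^-(x_2)=-\ux_3$. If $f\ne\ux_3$, then $p(f)$ is a constant
and both sides vanish. If $f=\ux_3$, then
$p(f)=\pd_1(x_1^2)-\pd_2(x_1x_2)=x_2$ and both sides equal $2\ux_3$.
\end{proof}

\section{Uniqueness of minimal categorifications}\label{sec_unique}

We recall the setting of \cite[Section~3]{KMZ}. A strict \emph{graded minimal
categorification} $(\mcC',X)$ is a strict $\kk$-linear graded additive monoidal
category with the following properties. Its objects are finite sums of shifts
of the powers $X^{\otimes n}$. There are no nonzero morphisms between different
powers. The graded endomorphism algebra of $X^{\otimes n}$ is
$A_n\cong\End_\kk(W_n)$, where the graded dimension of $W_n$ is the quantum
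factorial $[n]!$. In particular, $\dim W_n=n!$.

Such a category is identified with its associative system of unital graded
homomorphisms
\[
\psi_{n,m}:A_n\otimes A_m\lra A_{n+m}.
\]
A strict graded monoidal isomorphism preserving the generator is a family of
graded algebra isomorphisms which commute with these maps.

Choose $\delta,\delta^-\in A_2$ of degrees $-2,2$ with
$\delta\delta^-+\delta^-\delta=1$. Placing them on strands $i,i+1$ gives the
\emph{local elements} $\delta_i,\delta_i^-\in A_n$. They are not assumed to
generate $A_n$.

For $\nu\in\kk^\times$, the category $\mcNC'_\nu$ has endomorphism algebras
$\wNC_n$ and tensor product maps
\[
\psi^\nu_{n,m}(a\otimes b)=\nu^{-n\deg(b)/2}\,\psi^1_{n,m}(a\otimes b),
\]
where $\psi^1_{n,m}$ lets $a$ act on the first $n$ variables and $b$ on the last
$m$. Its local elements are $\nu^{i-1}\pd_i$ and $\nu^{1-i}\pd_i^-$.

\begin{definition}
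The three-strand structure of $\mcC'$ is \emph{$\nu$-standard} if there is a
graded algebra isomorphism $\theta:\wNC_3\to A_3$ taking
$\pd_1,\ \pd_1^-,\ \nu\pd_2,\ \nu^{-1}\pd_2^-$ to
$\delta_1,\ \delta_1^-,\ \delta_2,\ \delta_2^-$, respectively.
\end{definition}

\subsection{Rigidity}

\begin{thm}[Three-strand rigidity]\label{thm_rigidity}
Let $\kk$ be any field and $\nu\in\kk^\times$. Every strict graded minimal
categorification $(\mcC',X)$ with $\nu$-standard three-strand structure is
isomorphic to $\mcNC'_\nu$, by a strict graded monoidal isomorphism which
preserves the generator.
\end{thm}

\begin{proof}
Put $d_i=\nu^{1-i}\delta_i$ and $u_i=\nu^{i-1}\delta_i^-$ in $A_n$. We check the
relations of $D_n$. Elements on disjoint strands commute, by the interchange
law. Every other relation comes from $\wNC_3$. For $1\le i\le n-2$, apply the
automorphism $a\mapsto\nu^{(i-1)\deg(a)/2}a$ of $\wNC_3$, then $\theta$, and
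then place $A_3$ on strands $i,i+1,i+2$. This homomorphism takes
$\pd_1,\pd_1^-,\pd_2,\pd_2^-$ to $d_i,u_i,d_{i+1},u_{i+1}$, so those relations
hold as well. For $n=2$, use that $A_2$ is simple and hence embeds in $A_3$.

Thus $W_n$ is a $D_n$-module. Lemma~\ref{lem_vacuum}, applied to a nonzero
vacuum vector, gives a nonzero homomorphism $\phi:V_n\to W_n$. It is bijective,
because $V_n$ is simple and both spaces have dimension $n!$. Conjugation by
$\phi$ is an isomorphism
\[
\Phi_n:\wNC_n\cong\End_\kk(V_n)\lra\End_\kk(W_n)\cong A_n,\qquad
\nu^{i-1}\pd_i\mapsto\delta_i,\quad \nu^{1-i}\pd_i^-\mapsto\delta_i^- .
\]
It is graded, as it preserves the degrees of generators. In both categories,
$\psi_{n,m}$ keeps the index of a local element of the first factor and adds
$n$ to the index of a local element of the second. So the homomorphisms
$\Phi_{n+m}\circ\psi^\nu_{n,m}$ and $\psi_{n,m}\circ(\Phi_n\otimes\Phi_m)$
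agree on generators of $\wNC_n\otimes\wNC_m$, and are equal.
\end{proof}

\subsection{Categorifications inside the nilHecke category}

The nilHecke algebra $\NH_n\subset\End_\kk(R_n)$ is generated by the $x_j$ and
the $\pd_i$. It carries an action of $\slt$ by derivations~\cite{EQ23}. In the
normalization of~\cite{KMZ}, the raising operator is
\[
\mathsf e(x_i)=-x_i^2,\qquad
\mathsf e(\pd_i)=x_i\pd_i+\pd_ix_{i+1}=2x_i\pd_i-1.
\]
The next statement contains \cite[Theorem~3.10]{KMZ}, where $\kk$ has
characteristic zero and all the maps $F_n$ are $\slt$-equivariant.

\begin{thm}
Let $\operatorname{char}\kk\ne2$, let $\mcC'$ be a graded minimal
categorification, and let $F_n:A_n\to\NH_n$ be injective unital graded
homomorphisms compatible with the tensor products. If $F_2(A_2)$ is stable under
$\mathsf e$, then $F_n(A_n)=\wNC_n$ for all $n$, so that
$\mcC'\cong\mcNC'_1$.
\end{thm}

\begin{proof}
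The degree $-2$ part of $\NH_2=R_2\oplus R_2\pd_1$ is $\kk\pd_1$. Hence
$F_2(A_2)$ contains $\pd_1$, and with it
$\mathsf e^2(\pd_1)=2x_1^2\pd_1-2x_1=-2\pd_1^-$. Compatibility with tensor
products gives $F_n(A_n)\supset\wNC_n$, and both sides have dimension $(n!)^2$.
\end{proof}

\section{The odd case}\label{sec_odd}

Let $\SPol_n$ be the algebra generated by $x_1,\dots,x_n$ with $x_ix_j=-x_jx_i$
for $i\ne j$, and define $\ux_n$ and $V_n\subset\SPol_n$ as before. We use the
following facts from~\cite[Section~2]{EKL14}. The odd divided differences
$\pd_i$ on $\SPol_n$ kill $1$, anticommute with $x_j$ for $j\ne i,i+1$, and
satisfy
\[
x_i\pd_i+\pd_ix_{i+1}=1=\pd_ix_i+x_{i+1}\pd_i.
\]
They obey the \emph{odd nilCoxeter relations}, namely \eqref{eq_nilcox} with the
last relation changed to $\pd_i\pd_j=-\pd_j\pd_i$. The operator $\pd_i$ commutes
with right multiplication by any element of its kernel. Finally, $V_n$
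generates $\SPol_n$ as a right module over
$\mathsf O\Lambda_n=\bigcap_i\ker\pd_i$
\cite[Lemma~2.12 and Proposition~2.13]{EKL14}.

The algebra $\wONC_n\subset\End_\kk(\SPol_n)$ is generated by the $\pd_i$ and
\begin{equation}\label{eq_odd_minus}
\pd_i^-:=x_i\pd_ix_{i+1}=x_i-x_i^2\pd_i=x_{i+1}-\pd_ix_{i+1}^2 .
\end{equation}
Both $\pd_i$ and $\pd_i^-$ anticommute with $x_ix_{i+1}$ and with $x_j$ for
$j\ne i,i+1$, and \eqref{eq_values} still holds. Generators whose indices differ
by more than one anticommute. Identities can again be shifted, since $\pd_i$
and $\pd_i^-$ are right linear over the variables other than $x_i,x_{i+1}$.
Write $\{a,b\}=ab+ba$. The next theorem is
\cite[Proposition~4.9 and Corollary~4.10]{KMZ}.

\begin{thm}
Restriction to $V_n$ is an isomorphism $\wONC_n\cong\End_\kk(V_n)$. This algebra
is presented by the odd nilCoxeter relations on each of the families $\pd_i$
and $\pd_i^-$, together with
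\begin{align*}
\pd_i\pd_j^-&=-\pd_j^-\pd_i\qquad(|i-j|>1),\\
\pd_i\pd_i^-&=1-\pd_i^-\pd_i,\\
\pd_i\pd_{i+1}^-&=(\pd_i^--\pd_{i+1}^-)\pd_{i+1}-\pd_i^-\pd_i+1,\\
\pd_{i+1}\pd_i^-&=-\pd_i^-\pd_{i+1}+\{\pd_i^-,\pd_{i+1}^-\}\{\pd_i,\pd_{i+1}\}.
\end{align*}
\end{thm}

\begin{proof}
The degree bound in Lemma~\ref{lem_faithful} remains true. Indeed, moving
$\pd_i$ past powers of $x_ix_{i+1}$ and past the other variables reduces it to
the monomials $x_i^a$ and $x_{i+1}^a$. Their images are combinations of products
of $a-1$ factors from $x_i,x_{i+1}$. Faithfulness follows from right
$\mathsf O\Lambda_n$-linearity. In Lemma~\ref{lem_extreme}, the computation
\eqref{eq_chains} becomes
\begin{equation}\label{eq_odd_chains}
1\xrightarrow{\pd_1^-}x_1\xrightarrow{\pd_2^-}-x_1x_2
\xrightarrow{\pd_1^-}-\ux_3,
\qquad
1\xrightarrow{\pd_2^-}x_2\xrightarrow{\pd_1^-}x_1x_2-x_1^2
\xrightarrow{\pd_2^-}-\ux_3,
\end{equation}
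so the $\pd_i^-$ satisfy the odd nilCoxeter relations.

Fix a reduced word for each permutation. Then \eqref{eq_mult} holds up to signs,
which are the same for all families satisfying the odd nilCoxeter relations. The
two formulas of Lemma~\ref{lem_extreme} also hold up to sign. These signs do not
affect the proofs of Proposition~\ref{prop_basis} and Lemma~\ref{lem_vacuum}.
The first paragraph of the proof of Theorem~\ref{thm_presentation} applies with
$e=\pm d_{w_0}u_{w_0}$, the sign chosen so that $e$ fixes $1\in V_n$. It remains
to verify the last three relations of the statement.

By \eqref{eq_odd_minus}, $\pd_i^-\pd_i+\pd_i\pd_i^-=x_i\pd_i+\pd_ix_{i+1}=1$.
The element
\[
t:=\pd_i^--\pd_{i+1}^-=x_{i+1}^2\pd_{i+1}-\pd_ix_{i+1}^2
\]
satisfies $\pd_it=-t\pd_{i+1}$, which gives the third relation. For the fourth,
put $p=\{\pd_1,\pd_2\}$ and $p^-=\{\pd_1^-,\pd_2^-\}$. Since
$\{\pd_2,\pd_1^-\}=-x_1^2p$, we need $p^-+x_1^2$ to vanish on $p(V_3)$. This
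space lies in the span of $1$ and
$p(\ux_3)=\pd_1(x_1^2)+\pd_2(x_1x_2)=-x_2$. By \eqref{eq_odd_chains},
$p^-(1)=-x_1^2$ and $p^-(x_2)=-x_1^2x_2$, as required.
\end{proof}

\end{document}
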